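\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Risk}{Risk}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Com}{Com}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\qed}{\hfill$\Box$}

\title{Efficient Quantum Hypothesis Testing via Product Detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
How many copies does a polynomial-size quantum circuit need to tell two given states apart? The known
general tool, the hybrid argument, determines this number only up to squaring. We determine it up to
an absolute constant factor. The main step is an explicit black-box reduction. It replaces an efficient
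collective measurement of a product state, with polynomially many outcomes, by a product of efficient
measurements of the factors, with almost no increase in Hellinger affinity. It follows that the
fidelity accessible to efficient measurements is multiplicative, that it governs the number of copies,
and that efficient entangled measurements save at most a constant factor over efficient single-copy ones.
\par
For efficiently preparable states the reduction is uniform. For classical distributions it is classical,
and gives a uniform counterpart of the sample complexity theorem of Marcussen, Putterman and Vadhan.
With quantum advice the results cover arbitrary states and convex composite hypotheses. We also show,
under a standard cryptographic assumption, that multiplicativity fails at exponentially small errors.
\end{abstract}

\section{Introduction}
Much of the theory of hypothesis testing, classical and quantum alike, rests on one elementary fact:
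\begin{quote}
Suppose that a system is in one of two states $\rho,\sigma$, and that a measurement of the system returns
a positive score $z$. Put $r=(\bE_\rho\{z\}\,\bE_\sigma\{z^{-1}\})^{1/2}$. Given $k$ independent copies,
measure each of them and compare the product of the scores with a suitable threshold. This test has both
error probabilities at most $r^k$.\footnote{The argument belongs to the tradition of Le Cam
\cite{LeCam} and Birg\'e \cite{Birge}. We use it in the form, and with the terms ``detector'' and
``risk,'' given in \cite{GJN,JN}, where the detector is $-\ln z$ up to a shift.}
\end{quote}
When all measurements are allowed, it is known that
\begin{enumerate}
\item the infimum of $r$ is the fidelity $F(\rho,\sigma)=\|\rho^{1/2}\sigma^{1/2}\|_1$
\cite{Alberti,FC}, which for probability distributions is the Hellinger affinity;
\item fidelity is multiplicative under tensor products, so that measuring several copies together cannot
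give a smaller $r$ than measuring them separately.
\end{enumerate}
These two facts have the following consequences:
\begin{itemize}
\item[A)] the number of copies needed for a reliable decision is of order $1/(1-F)$;
\item[B)] this order is attained by measuring the copies one at a time.
\end{itemize}
The measurement attaining $F$ is usually intractable, and it is widely believed that even orthogonal
states can look alike to all small circuits \cite{BCQ}. The problem we address is whether A) and B)
remain true when {\sl all measurements must be implemented by polynomial-size circuits}.

The classical answer starts with the hybrid argument \cite{GM}. If no efficient test has advantage above
$\Delta$ on one sample, then none has advantage above $k\Delta$ on $k$ samples. Halevi and Rabin
\cite{HR} and Geier \cite{Geier} improved this to essentially $1-(1-\Delta)^k$, which still leaves the
sample size anywhere between $1/\Delta$ and $1/\Delta^2$. Marcussen, Putterman and Vadhan \cite{MPV}
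obtained A), with a pseudo-Hellinger distance, by means of multicalibration; see \cite{DT,HV} for
related developments. Their theorem concerns non-uniform circuits, and they pose the problem of
obtaining uniform results of this kind.

For quantum states we know of no previous analogue of A) or B). Multicalibration partitions the sample
space, which has no evident meaning for non-commuting states. Efficient parallel repetition theorems and
an XOR lemma are proved in \cite{BQSY}, but tensor powers of weakly indistinguishable states are handled
there by the hybrid argument. Computational fidelities and measured divergences were introduced in
\cite{YHK,Meyer}, and the computational relative entropy of \cite{Meyer} can be strictly superadditive.
The hybrid argument turns an efficient collective test on $k$ copies into an efficient single-copy test
on $O(k^2)$ copies.

We prove that A) and B) do hold, with $F$ replaced by the smallest $r$ attainable by an efficient
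measurement. In particular, $O(k^2)$ becomes $O(k)$. Both statements follow from an efficient version of
item 2: {\sl an efficient measurement of a product of $k$ systems can be converted into $k$ efficient
measurements of the separate systems, losing only a factor $1+\eta$ in $r$.} The conversion is explicit
and uniform, and the factors need not be identical. It needs access to the states under test, through
preparation circuits or advice; the catalysis examples of \cite{Meyer} indicate that some such access is
indispensable. In the classical case we obtain a uniform version of A) and B). We do not obtain a uniform
multicalibration theorem, nor a uniform version of the finer result of \cite{MPV} on the exact advantage.

Section \ref{sec:setup} introduces detectors and the operations on circuits which we need. The reduction
and its consequences are in section \ref{sec:main}. Section \ref{sec:convex} treats convex composite
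hypotheses, and section \ref{sec:beyond} shows what goes wrong at exponentially small errors. Short
proofs are given on the spot and longer ones in the appendix.

\section{Setup}\label{sec:setup}
Registers consist of qubits. Circuits are built from a fixed finite universal gate set which is closed
under inversion and contains the Hadamard, NOT and Toffoli gates. They may use ancillas in the state
$\ket0$. Measurements can be deferred, so every circuit has a unitary form. The {\sl size} of a circuit
is the number of its gates plus the number of its qubits. A circuit {\sl prepares} $\rho$ if it maps
$\ket0$ to a purification of $\rho$. A {\sl test} is a circuit which outputs one of the decisions
``$\rho$'' and ``$\sigma$.'' The symbol $\poly$ stands for polynomials with absolute coefficients.

\subsection{Detectors and computational fidelity}
A {\sl detector} $D$ of {\sl range} $\Gamma$ is a circuit which measures a register and outputs a
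{\sl score} $z\in\{1,\dots,\Gamma\}$. If $\{E_z\}$ is its POVM, we put $S=\sum_zzE_z$ and
$S^-=\sum_zz^{-1}E_z$. The {\sl risk} of $D$ is
\[
\Risk[D|\rho,\sigma]=\big(\bE_\rho\{z\}\,\bE_\sigma\{z^{-1}\}\big)^{1/2}
=\big(\Tr(S\rho)\Tr(S^-\sigma)\big)^{1/2}.
\]
Summing the positive semidefinite block matrices
$\left[\begin{smallmatrix}zE_z&E_z\\E_z&z^{-1}E_z\end{smallmatrix}\right]$ and taking a Schur
complement, we get
\begin{equation}\label{jensen}
S^{-1}\preceq S^-.
\end{equation}
By the Cauchy--Schwarz inequality, the risk is at least the Hellinger affinity of the two distributions
of $z$, and hence at least $F(\rho,\sigma)$ \cite{FC}. We define the {\sl computational fidelity} as
\[
F_s(\rho,\sigma)=\min\{\Risk[D|\rho,\sigma]:\ D\text{ has size and range at most }s\}.
\]
We always assume $s$ large enough to admit a constant detector, so that $F\le F_s\le1$.

\subsection{Basic examples}
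\subsubsection{Tests}\label{sec:tests}
Let a test have both error probabilities at most $\delta=1/b$, with $b\ge3$ an integer. Give score $1$ to
the decision ``$\rho$'' and score $b-1$ to the decision ``$\sigma$.'' Then $\bE_\rho\{z\}\le2(1-\delta)$
and $\bE_\sigma\{z^{-1}\}\le2\delta$. We get a detector of range $b-1$ and risk at most
$2\sqrt{\delta(1-\delta)}$ (cf.\ \cite{GJN}).

\subsubsection{Products}\label{sec:products}
Apply detectors $D_j$ to separate registers, which are either all in the states $\rho_j$ or all in the
states $\sigma_j$. The product of the scores is a detector with risk
$r=\prod_j\Risk[D_j|\rho_j,\sigma_j]$. Decide ``$\rho$'' if
\begin{equation}\label{threshold}
\prod_jz_j<\tau:=\prod_j\big(\bE_{\rho_j}\{z_j\}/\bE_{\sigma_j}\{z_j^{-1}\}\big)^{1/2},
\end{equation}
and ``$\sigma$'' otherwise. By Markov's inequality both errors are at most $r$. If $\tau$ is replaced by
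a number within a factor $c$ of it, they are at most $cr$.

\subsubsection{Clipped scores}\label{sec:clip}
\begin{lemma}\label{lem:clip}
Let a measurement return $w\in[0,\infty]$, and let $a=\bE_\rho\{w\}$ and $b=\bE_\sigma\{w^{-1}\}$ satisfy
$ab\le r^2\le1$ and $a,b\le2r$. Let $M$ be a positive integer and $\bar w$ the point of $[1/M,M]$ closest
to $w$. Then the score $z=\lceil M^2\bar w\rceil$ has range $M^3$ and risk at most $r+4/M$.
\end{lemma}
{\bf Proof.} We have $\bar w\le w+1/M$, $\bar w^{-1}\le w^{-1}+1/M$ and
$\bar w\le z/M^2\le(1+1/M)\bar w$. So the squared risk is at most
$(1+1/M)(a+1/M)(b+1/M)\le(1+1/M)(r+2/M)^2\le(r+4/M)^2$. \qed
\medskip

We use the lemma in two ways. First, take a detector of any range and of risk $r\le1$, and let
$w=z/\theta$, where $\theta$ is a power of $2$ within a factor $2$ of
$(\bE_\rho\{z\}/\bE_\sigma\{z^{-1}\})^{1/2}$. This reduces the range to $M^3$ at the price $4/M$ in
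risk. Second, take a measurement with outcome probabilities $p_i$ under $\rho$ and $q_i$ under $\sigma$,
and let $w=\sqrt{q_i/p_i}$, with the scores stored in a table. This gives a detector of risk at most
$\sum_i\sqrt{p_iq_i}+4/M$. Thus $F_s$ is, up to polynomial changes of $s$ and inverse polynomial errors,
the least Hellinger affinity produced by an efficient measurement with polynomially many outcomes. It
corresponds to the complexity-restricted measured R\'enyi divergence of order $1/2$ in the sense of
\cite{Meyer}. The fidelity of \cite{YHK} allows two outcomes only.

\subsection{Calculus of acceptance operators}\label{sec:calculus}
A unitary circuit $V$ on a register $A$ and ancillas $W$ {\sl realizes} the operator
$Z=\bra0_WV^\dagger\Pi V\ket0_W$ on $A$, where $\Pi$ projects the output qubit onto $\ket1$. Thus $V$
accepts a state $\omega$ with probability $\Tr(Z\omega)$. All four rules below are exact.

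\subsubsection{Scores}
If a detector has range $\Gamma$, a power of $2$, then $S/\Gamma$ is realized by running the detector,
drawing a uniform $i\in\{1,\dots,\Gamma\}$, and accepting if $i\le z$.

\subsubsection{Averaging}
If $V$ realizes $Z$ on $A\otimes A'$, then preparing $\rho'$ in $A'$ and running $V$ realizes
$\Tr_{A'}[Z(I\otimes\rho')]$.

\subsubsection{Filtering}\label{sec:filter}
Let $V$ realize $Z$, and let $L$ be a power of $2$. Then there is a circuit $G$ with ancillas $W'$,
making $2(L-1)$ calls to $V$ and $V^\dagger$, such that
\begin{equation}\label{filter}
\bra0_{W'}G\ket0_{W'}=\frac1L\sum_{m=0}^{L-1}(I-Z)^m.
\end{equation}
This is a linear combination of unitaries in the sense of \cite{CW}. Let $K$ be the circuit which applies
$V$, adds the output bit to a fresh flag qubit, and applies $V^\dagger$. Its block with $W$ and the flag
in the state $\ket0$ is $I-Z$. If the addition is omitted, $K$ is the identity. Put a register $m$ in the
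uniform superposition over $0,\dots,L-1$ by Hadamard gates. For $i=1,\dots,L-1$ apply $K$ with fresh
ancillas, performing the addition only if $i\le m$. Undoing the Hadamard gates gives (\ref{filter}).

\subsubsection{Measuring}
The last rule uses the alternating measurements of Marriott and Watrous \cite{MW}.
\begin{lemma}\label{lem:measure}
Let $V$ realize $Y\succ0$, and let $N\ge1$. There is a detector $D$ of range $N+1$, acting on one copy of
the input and making at most $N+1$ calls to $V$ and $V^\dagger$, such that for all $\rho,\sigma$
\[
\Risk[D|\rho,\sigma]^2\le\Big(\Tr(Y\rho)+\frac1{N+1}\Big)\Tr(Y^{-1}\sigma).
\]
\end{lemma}
The proof is in Appendix \ref{app:measure}.

\section{Product detectors and hypothesis testing}\label{sec:main}
\subsection{Situation}\label{sec:situation}
We have registers $A_1,\dots,A_k$ and states $\rho_j,\sigma_j$ on $A_j$. The two hypotheses are
\[
\rho=\rho_1\otimes\dots\otimes\rho_k,\qquad\sigma=\sigma_1\otimes\dots\otimes\sigma_k.
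\]
Subscripts such as $\le j$, $<j$ and $>j$ denote the corresponding partial products. An empty product of
registers is $\mathbb C$, with state $1$. Except in sections \ref{sec:advice} and \ref{sec:convex}, we make
\begin{quote}
{\bf Assumption I:} {\sl We are given circuits of size at most $s$ which prepare $\rho_j$ and $\sigma_j$,
$1\le j\le k$.}
\end{quote}

\subsection{Main observation}
Let $Z\succ0$ act on $A_{\le k}$. For $0\le j\le k$ define an operator $Z_j$ on $A_{\le j}$ and a number
$c_j$ by
\begin{equation}\label{Zj}
Z_j=\Tr_{A_{>j}}[Z(I\otimes\rho_{>j})],\qquad c_j=\Tr(Z_j^{-1}\sigma_{\le j}).
\end{equation}
Since $Z_0=\Tr(Z\rho)$ and $Z_k=Z$,
\begin{equation}\label{ends}
c_k/c_0=\Tr(Z\rho)\Tr(Z^{-1}\sigma).
\end{equation}
Let $\ket{v_j}$ be a purification of $\sigma_{<j}$, and let $P_j\succ0$ be any operator on $A_{<j}$.
Operators are extended to the purifying register by the identity. We define an operator $Y_j\succ0$ on the
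single register $A_j$, and a number $t_j>0$, by
\begin{equation}\label{Yj}
\ket{u_j}=P_j\ket{v_j},\qquad Y_j=(\bra{u_j}\otimes I)Z_j(\ket{u_j}\otimes I),\qquad
t_j=\langle u_j|v_j\rangle=\Tr(P_j\sigma_{<j}).
\end{equation}
\begin{proposition}\label{prop:obs}
For $1\le j\le k$,
\begin{equation}\label{obs}
\Tr(Y_j\rho_j)=\Tr(P_jZ_{j-1}P_j\sigma_{<j}),\qquad\Tr(Y_j^{-1}\sigma_j)\le c_j/t_j^2.
\end{equation}
In particular, with $P_j=Z_{j-1}^{-1}$,
\[
\prod_{j=1}^k\Tr(Y_j\rho_j)\Tr(Y_j^{-1}\sigma_j)\le\Tr(Z\rho)\Tr(Z^{-1}\sigma).
\]
\end{proposition}
{\bf Proof.} The equality in (\ref{obs}) holds because $\Tr_{A_j}[Z_j(I\otimes\rho_j)]=Z_{j-1}$. For the
inequality, put $Y_j'=(\bra{v_j}\otimes I)Z_j^{-1}(\ket{v_j}\otimes I)$, so that $\Tr(Y_j'\sigma_j)=c_j$.
The Gram matrix of the two maps $Z_j^{1/2}(\ket{u_j}\otimes I)$ and $Z_j^{-1/2}(\ket{v_j}\otimes I)$ is
\[
\begin{bmatrix}Y_j&t_jI\\t_jI&Y_j'\end{bmatrix}\succeq0 .
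\]
Hence $t_j^2Y_j^{-1}\preceq Y_j'$, and (\ref{obs}) follows. When $P_j=Z_{j-1}^{-1}$, both $t_j$ and
$\Tr(Y_j\rho_j)$ equal $c_{j-1}$. The $j$-th factor of the product is then at most $c_j/c_{j-1}$, and it
remains to use (\ref{ends}). \qed
\medskip

In words, to measure register $j$ we fill the later registers with states $\rho_i$ and the earlier ones
with states $\sigma_i$, as in a hybrid argument. The difference is that the earlier registers first pass
through the filter $Z_{j-1}^{-1}$. Each $Y_j$ is built directly from $Z$, and not from the preceding $Y$'s,
so the cost does not compound with $j$.

\subsection{The reduction}
The operator (\ref{filter}) approximates a multiple of $Z^{-1}$. Using it as the filter, we obtain our
main result.
\begin{proposition}\label{prop:main}
Let Assumption I hold, let $D$ be a detector on $A_{\le k}$ of size at most $s$ and range $\Gamma$, and
let $\eta\in(0,1]$. A deterministic classical algorithm, running in time $\poly(s,k,\Gamma,1/\eta)$,
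builds detectors $D_j$ on the separate registers $A_j$ such that
\begin{equation}\label{main}
\prod_{j=1}^k\Risk[D_j|\rho_j,\sigma_j]\le(1+\eta)\Risk[D|\rho,\sigma].
\end{equation}
With $\ell=\Gamma\ln(4k/\eta)$, each $D_j$ has range $O(k\ell^2/\eta)$ and makes $O(k\ell^3/\eta)$ calls
to the unitary form of $D$ and its inverse. It uses $D$ and the preparation circuits only as black boxes.
\end{proposition}
The proof is in Appendix \ref{app:main}.

\subsection{Consequences}
\subsubsection{Multiplicativity}
\begin{proposition}\label{prop:mult}
Under Assumption I, for every $\epsilon\in(0,1)$ there is $s'=\poly(s,k,1/\epsilon)$ such that
\[
\prod_jF_{s'}(\rho_j,\sigma_j)\le(1+\epsilon)F_s(\rho,\sigma),\qquad
F_{s'}(\rho,\sigma)\le\prod_jF_s(\rho_j,\sigma_j)+\epsilon.
\]
Moreover, if a test of size at most $s$ says ``$\rho$'' with probability $p$ under $\rho$ and $q$ under
$\sigma$, then
\begin{equation}\label{adv}
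(p-q)^2\le1-\prod_jF_{s'}(\rho_j,\sigma_j)^2+\epsilon.
\end{equation}
\end{proposition}
{\bf Proof.} The first inequality is (\ref{main}). For the second, multiply the scores of optimal
detectors and clip as in section \ref{sec:clip}. Now let $\beta=\sqrt{pq}+\sqrt{(1-p)(1-q)}$. By section
\ref{sec:clip}, the test yields a detector of polynomial size and range with risk at most
$\beta+\epsilon/4$. By (\ref{main}) with $\eta=\epsilon/4$, the number
$f=\prod_jF_{s'}(\rho_j,\sigma_j)\le1$ satisfies $\beta\ge f-\epsilon/2$. Thus $\beta^2\ge f^2-\epsilon$,
and (\ref{adv}) follows from $(p-q)^2\le1-\beta^2$. \qed
\medskip

With $F$ in place of $F_{s'}$ and $\epsilon=0$, the bound (\ref{adv}) is attained by the optimal test for
pure states. So its form cannot be improved.

\subsubsection{The number of copies}
The next statement establishes A) and B).
\begin{proposition}\label{prop:copies}
Let Assumption I hold.
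\par
{\rm(i)} Suppose that a given test of size at most $s$ decides between $\rho$ and $\sigma$ with both
errors at most $\delta=1/b$, where $b\ge3$ is an integer. Let $m\ge1$ and $\eta\in(0,1]$. There is a
uniform algorithm with running time $\poly(s,k,b,m,1/\eta)$ which receives $m$ copies of the unknown
state, measures each of the $mk$ registers separately and non-adaptively, and has both errors at most
\[
\big[2(1+\eta)\sqrt{\delta(1-\delta)}\big]^m.
\]
\par
{\rm(ii)} Let $\rho_j=\rho_1$ and $\sigma_j=\sigma_1$ for all $j$. If some test of size at most $s$ decides
between $\rho_1^{\otimes k}$ and $\sigma_1^{\otimes k}$ with both errors at most $1/4$, then
\begin{equation}\label{necessary}
1-F_{s'}(\rho_1,\sigma_1)\ge\frac1{10k},\qquad s'=\poly(s,k).
\end{equation}
Conversely, if $1-F_s(\rho_1,\sigma_1)\ge h>0$, then a single-copy test of size $\poly(s,1/h)$ has both
errors at most $1/4$ on $\lceil h^{-1}\ln4\rceil$ copies.
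\end{proposition}
{\bf Proof.} (i) Put $r=2\sqrt{\delta(1-\delta)}$ and $\eta'=\eta/8$. Section \ref{sec:tests} and
Proposition \ref{prop:main} give detectors $D_j$ of polynomial range $\Gamma'$ whose risks have product at
most $(1+\eta')r$. The $2k$ expectations in (\ref{threshold}) are at least $1/\Gamma'$ and are taken of
variables bounded by $\Gamma'$. We estimate them by running $D_j$ on states which we prepare ourselves. By
Hoeffding's inequality, polynomially many runs determine $\tau$ within a factor $1+\eta'$, except with
probability $\eta'r^m$. Now measure the $mk$ registers and compare the product of all scores with the
$m$-th power of the estimate. Both errors are at most
$(1+\eta')^{2m}r^m+\eta'r^m\le[(1+\eta')^3r]^m\le[(1+\eta)r]^m$.

(ii) The test gives a detector of range $3$ and risk at most $\sqrt3/2$. By (\ref{main}) with
$\eta=1/30$, we get $F_{s'}(\rho_1,\sigma_1)^k\le0.9$, and $0.9^{1/k}\le1-1/(10k)$. The converse is the
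test of section \ref{sec:products}. \qed
\medskip

For example, let an efficient collective test have errors at most $\delta=1/b\le1/100$ on $k$ copies.
Taking $m=3$ and $\eta=1/20$ in (i), we get an efficient single-copy test with errors at most $\delta$ on
$3k$ copies. On $2k$ copies the errors are at most $4(1+\eta)^2\delta$. Some loss in the number of copies
is to be expected, since even without computational constraints the collective error exponent can be
nearly twice that of a repeated single-copy measurement \cite{Calsamiglia}.

\subsubsection{Special case: classical distributions}
Let $\rho_j,\sigma_j$ be probability distributions and $D$ a classical randomized algorithm. Then all
operators in (\ref{Zj}) and (\ref{Yj}) are functions, and
\[
Y_j(x)=\bE_{y\sim\sigma_{<j}}\{P_j(y)^2Z_j(y,x)\}.
\]
A coin of bias $Z_j(y,x)$ is tossed by running $D$ on $(y,x)$ and fresh samples from $\rho_{>j}$, and
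accepting with probability $z/\Gamma$. For the filter (\ref{filter}), a coin of bias $P_j(y)$ is tossed by
drawing $m$ uniformly from $\{0,\dots,L-1\}$ and requiring $m$ independent coins of bias $Z_{j-1}(y)$ all
to fail. Together these give a coin of bias $Y_j(x)$. In Lemma \ref{lem:measure} we toss this coin $N$
times for the same $x$, and the number of successes has the same binomial law as in Appendix
\ref{app:measure}. Thus Propositions \ref{prop:main}--\ref{prop:copies} hold for classical algorithms,
with a uniform reduction which needs only samples from $\rho_j$ and $\sigma_j$.

\subsubsection{States without preparation circuits}\label{sec:advice}
A circuit {\sl with advice} receives, besides its input, a fixed quantum state on some of its qubits. A
fresh copy of the advice is supplied at each use.
\begin{proposition}\label{prop:advice}
Allow advice in all tests and detectors, including those in the definition of $F_s$. Then, for arbitrary
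states $\rho_j,\sigma_j$, detectors $D_j$ of size and range $\poly(s,k,\Gamma,1/\eta)$ satisfying
{\rm(\ref{main})} exist. Consequently, Propositions \ref{prop:mult} and \ref{prop:copies}{\rm(ii)} hold
without Assumption I.
\end{proposition}
The proof is in Appendix \ref{app:advice}.

\section{Application: testing convex hypotheses}\label{sec:convex}
Let $\mathcal P$ and $\mathcal Q$ be nonempty compact convex sets of states of one register. Without
computational constraints, testing $\mathcal P$ against $\mathcal Q$ takes, up to a constant factor, as
many copies as testing the hardest pair. See \cite{LeCam,Birge,GJN} for distributions and \cite{BHLP} for
the quantum setting. We show that the same is true for efficient tests.

We say that observations {\sl obey} $\mathcal P$ if, conditionally on all earlier measurement outcomes,
the next register is in some state from $\mathcal P$, and similarly for $\mathcal Q$. This covers
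independent copies of one state, as well as states chosen by an adaptive adversary.
\begin{proposition}\label{prop:convex}
Suppose that for every pair $(\omega,\omega')\in\mathcal P\times\mathcal Q$ some test with advice, of size
at most $s$, decides between $\omega^{\otimes k}$ and $\omega'^{\otimes k}$ with both errors at most
$1/4$. The test may be collective and may depend on the pair. Then there is one single-copy detector with
advice, of size and range $\poly(s,k)$, with the following property. For every $K$, comparing the product
of its scores on $K$ observations with a threshold decides whether the observations obey $\mathcal P$ or
$\mathcal Q$, with both errors at most $\exp\{-K/(20k)\}$.
\end{proposition}
The proof, given in Appendix \ref{app:convex}, combines (\ref{necessary}) with the saddle point
construction of detectors from \cite{GJN,JN}. Unlike Proposition \ref{prop:main}, it is non-uniform.

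\section{Beyond the scope of polynomially small errors}\label{sec:beyond}
The cost of our reduction is polynomial in the range $\Gamma$, and hence in $1/\delta$ for a test with
errors $\delta$. We show that it cannot be made polynomial in $\ln\Gamma$. We need
\begin{quote}
{\bf Assumption II:} {\sl There are injective polynomial-time maps $\Com(b,r)$, with $b\in\{0,1\}$ and
$r\in\{0,1\}^\lambda$, such that the distributions $C_0$ and $C_1$ of $\Com(0,r)$ and $\Com(1,r)$, for
uniform $r$, are indistinguishable by quantum circuits of size polynomial in $\lambda$.}
\end{quote}
Such bit commitments follow from quantum-secure one-way permutations \cite{AC}. With
$\ket+=(\ket0+\ket1)/\sqrt2$, consider the efficiently preparable states
\[
\rho_1=\ket0\bra0\otimes C_0,\qquad\sigma_1=\ket+\bra+\otimes C_1.
\]
\begin{proposition}\label{prop:zero}
Under Assumption II,
\par
{\rm(i)} every family of polynomial-size detectors, of any range, has risk at least $2^{-1/2}-o(1)$ on
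$(\rho_1,\sigma_1)$ as $\lambda\to\infty$;
\par
{\rm(ii)} for $k=2\lambda$ and every $m$, a test of size $\poly(\lambda,m)$ decides between
$\rho_1^{\otimes k}$ and $\sigma_1^{\otimes k}$ with both errors at most $2^{-m}$. If arbitrary one-qubit
gates are allowed, a polynomial-size test makes no error at all.
\end{proposition}
{\bf Proof.} (i) By section \ref{sec:clip} it suffices to consider detectors of polynomial range. For
these, replacing $\sigma_1$ by $\tilde\sigma_1=\ket+\bra+\otimes C_0$ changes the probability of each score,
and hence the squared risk, by a negligible amount. The risk on $(\rho_1,\tilde\sigma_1)$ is at least
$F(\rho_1,\tilde\sigma_1)=2^{-1/2}$.

(ii) Keep the first qubit of each of the $k$ copies, and the commitment $c$ from the first copy. Let $R$ be
the unitary on these $k$ qubits which applies Hadamard gates to all of them, and then applies to the first
one a rotation $U$ with $\bra0U\ket0=-(1-2^{-\lambda})$. Thus $\bra{0^k}R\ket{+^k}=-(1-2^{-\lambda})$.

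The test puts a register $r$ of $\lambda$ qubits in the uniform superposition by Hadamard gates. It applies
$R$ conditionally on $\Com(1,r)=c$, uncomputing the condition afterwards. It then undoes the Hadamard
gates on $r$, and says ``$\rho$'' if $r$ and the $k$ qubits are all measured to be zero.

Under $\rho_1^{\otimes k}$ no $r$ satisfies the condition, and the test says ``$\rho$'' with certainty.
Under $\sigma_1^{\otimes k}$ exactly one $r$ does, and the amplitude of the all-zero outcome is
\[
(1-2^{-\lambda})\langle0^k|+^k\rangle+2^{-\lambda}\bra{0^k}R\ket{+^k}
=(1-2^{-\lambda})2^{-\lambda}-2^{-\lambda}(1-2^{-\lambda})=0.
\]
In the fixed gate set, the Solovay--Kitaev theorem approximates the controlled rotation to the required
accuracy with $\poly(\lambda,m)$ gates. \qed
\medskip

Take $m=4\lambda+6$. By (ii) and section \ref{sec:tests}, there is a polynomial-size collective detector
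with $\ln\Gamma=O(\lambda)$ and risk at most $2^{-2\lambda-2}$. By (i), for large $\lambda$, any $k$
polynomial-size single-copy detectors have risks whose product is at least $2^{-2\lambda}$. So
(\ref{main}) fails for them even with $\eta=1$. Computational fidelity therefore determines the number of
copies, but it does not limit how small the error of an efficient collective test can be once that error
is exponentially small.

\appendix
\section{Proofs}
\subsection{Proof of Lemma \ref{lem:measure}}\label{app:measure}
Let $Q_0=I\otimes\ket0\bra0_W$ and $Q_1=V^\dagger\Pi V$. Starting with $W$ in the state $\ket0$, perform
$N$ binary projective measurements, alternating between $Q_1$ and $Q_0$ and beginning with $Q_1$. Let
$b_1,\dots,b_N$ be the outcomes, put $b_0=1$, and let $m$ be the number of $i\geq1$ with $b_i=b_{i-1}$. The
score is $z=m+1$. Each of the $\lceil N/2\rceil$ measurements of $Q_1$ costs two calls.

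Let $\ket e$ run through an orthonormal eigenbasis of $Y$, with eigenvalues $y_e\in(0,1]$, and put
$\ket{x_e}=\ket e\ket0_W$. Then $Q_0Q_1\ket{x_e}=y_e\ket{x_e}$. Hence the spaces
$\mathrm{span}\{\ket{x_e},Q_1\ket{x_e}\}$ are mutually orthogonal and invariant under $Q_0$ and $Q_1$. If
$y_e=1$, the space is a line and all outcomes equal $1$. Otherwise it is a plane, in which $Q_0$ and $Q_1$
project onto lines with squared overlap $y_e$. Their orthogonal complements in the plane have the same
squared overlap. So each outcome repeats the previous one with probability $y_e$, whatever the history.

Since the spaces are orthogonal and invariant, the POVM of $m$ is diagonal in the basis $\ket e$. It is
therefore $\binom NmY^m(I-Y)^{N-m}$. For a binomial variable $m$ with parameters $N,y$,
\[
\bE\{m+1\}=Ny+1,\qquad\bE\Big\{\frac1{m+1}\Big\}=\frac{1-(1-y)^{N+1}}{(N+1)y}\le\frac1{(N+1)y}.
\]
Thus $S\preceq(N+1)Y+I$ and $S^-\preceq Y^{-1}/(N+1)$, which gives the claim. \qed

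\subsection{Proof of Proposition \ref{prop:main}}\label{app:main}
\paragraph{1$^0$.} Increasing $\Gamma$ by a factor less than $2$, assume that it is a power of $2$. Let
$Z=S/\Gamma$, where $S$ is the score operator of $D$, and define $Z_j$ and $c_j$ by (\ref{Zj}). Then
$\Gamma^{-1}I\preceq Z_j\preceq I$. By (\ref{ends}) and (\ref{jensen}),
\begin{equation}\label{total}
c_k/c_0=\Tr(S\rho)\Tr(S^{-1}\sigma)\le\Risk[D|\rho,\sigma]^2.
\end{equation}
Put $x=\eta/(4k)\le1/4$. Let $L$ be the least power of $2$ with $L\ge\Gamma\ln(1/x)$, and let
$N+1=\lceil L^2/x\rceil$. In (\ref{Yj}) we take
\[
P_j=\frac1L\sum_{m=0}^{L-1}(I-Z_{j-1})^m .
\]

\paragraph{2$^0$.} We realize $Y_j$. By the first two rules of section \ref{sec:calculus}, each $Z_i$ is
realized by a circuit $V_i$ which makes one call to $D$ and at most $k$ calls to preparation circuits.
Let $G_j$, with ancillas $W'$, be the circuit of section \ref{sec:filter} built from $V_{j-1}$. Given the
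input register $A_j$, we
\begin{itemize}
\item prepare $\ket{v_j}$ in a private copy of $A_{<j}$ and its purifying register;
\item apply $G_j$ to this copy of $A_{<j}$ and $W'$;
\item apply $V_j$, with fresh ancillas, to this copy of $A_{<j}$ and the input $A_j$;
\item accept if $W'$ is zero and $V_j$ accepts.
\end{itemize}
By (\ref{filter}), the component of the state with $W'$ equal to zero after the second step is
$\ket{u_j}=P_j\ket{v_j}$. The third step does not touch $W'$. So this circuit realizes $Y_j$, with at most
$2L$ calls to $D$ and its inverse.

Let $D_j$ be the detector obtained from this circuit by Lemma \ref{lem:measure}. Its range is
$N+1=O(k\ell^2/\eta)$, and it makes at most $2L(N+1)=O(k\ell^3/\eta)$ calls to $D$ and its inverse. Its
description is written down directly from the given circuits, in polynomial time.

\paragraph{3$^0$.} We bound the risk of $D_j$. The operator $P_j$ commutes with $Z_{j-1}$, and
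$LZ_{j-1}P_j=I-(I-Z_{j-1})^L$. Since $(1-1/\Gamma)^L\le x$,
\[
(1-x)I\preceq LZ_{j-1}P_j\preceq I.
\]
Also $P_j\succeq I/L$, because of the term $m=0$. Taking traces against $\sigma_{<j}$, we obtain
\[
\Tr(P_jZ_{j-1}P_j\sigma_{<j})\le t_j/L,\qquad Lt_j\ge(1-x)c_{j-1},\qquad t_j\ge1/L .
\]
The last inequality gives $1/(N+1)\le x/L^2\le xt_j/L$. By Lemma \ref{lem:measure} and (\ref{obs}),
\[
\Risk[D_j|\rho_j,\sigma_j]^2\le\Big(\frac{t_j}L+\frac1{N+1}\Big)\frac{c_j}{t_j^2}
\le(1+x)\frac{c_j}{Lt_j}\le\frac{1+x}{1-x}\cdot\frac{c_j}{c_{j-1}} .
\]

\paragraph{4$^0$.} For $0\le x\le1/4$ we have $(1+x)/(1-x)\le e^{3x}$. Multiplying over $j$ and using
(\ref{total}), we get
\[
\prod_j\Risk[D_j|\rho_j,\sigma_j]\le e^{3kx/2}\Risk[D|\rho,\sigma]=e^{3\eta/8}\Risk[D|\rho,\sigma].
\]
Since $e^{3\eta/8}\le1+\eta$ for $\eta\in(0,1]$, this is (\ref{main}). \qed

\subsection{Proof of Proposition \ref{prop:advice}}\label{app:advice}
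We use the following result of Ji, Liu and Song \cite{JLS}. An algorithm making $q$ calls to the
reflection $I-2\ket\chi\bra\chi$ can be simulated, given $l$ copies of $\ket\chi$ and no calls, with error
$O(q/\sqrt l)$ in trace distance and with overhead polynomial in $l$ and the size of the algorithm.

Fix purifications, on at most $2s$ qubits each, of the states $\rho_j,\sigma_j$ and of the advice of $D$.
For each such purification $\ket\psi$, the reflection associated with
$\ket\chi=(\ket0\ket0-\ket1\ket\psi)/\sqrt2$ maps $\ket0\ket0$ to $\ket1\ket\psi$ and is its own inverse.
It can therefore serve as a preparation circuit in Appendix \ref{app:main}, where only black-box calls are
made. We include the preparation of the advice in the unitary form of $D$.

Apply that construction with $\eta/4$ in place of $\eta$. It gives detectors of polynomial range $\Gamma'$
making polynomially many calls to at most $2k+1$ reflections. Simulate these reflections one after
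another, taking the copies of the states $\ket\chi$ as advice. With polynomially many copies, the
distribution of the score changes by at most $\xi=\eta/(4k\Gamma')$ in total variation, for every input.

Then $\bE\{z\}\ge1$ changes by at most $\Gamma'\xi$, and $\bE\{z^{-1}\}\ge1/\Gamma'$ changes by at most
$\xi$. Each risk thus grows by a factor at most $1+\eta/(4k)$. The total loss is at most
$(1+\eta/4)e^{\eta/4}\le1+\eta$. The proofs of Propositions \ref{prop:mult} and \ref{prop:copies}(ii) use
Assumption I only through (\ref{main}). \qed

\subsection{Proof of Proposition \ref{prop:convex}}\label{app:convex}
\paragraph{1$^0$.} Put $r=1-1/(10k)$ and $\epsilon=1/(50k)$. By (\ref{necessary}) and Proposition
\ref{prop:advice}, there is an integer $s'=\poly(s,k)$ such that every pair
$(\omega,\omega')\in\mathcal P\times\mathcal Q$ admits a detector with advice, of size and range at most
$s'$, with risk at most $r$. For this detector,
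$\theta=(\bE_\omega\{z\}/\bE_{\omega'}\{z^{-1}\})^{1/2}$ lies in $[1,s']$. Both
$\bE_\omega\{z/\theta\}$ and $\bE_{\omega'}\{\theta/z\}$ equal the risk.

Let $\mathcal C$ be the closed convex hull of the pairs $(S/\theta,\theta S^-)$, over all detectors with
advice of size and range at most $s'$ and all $\theta\in[1,s']$. Both components of these pairs lie between
$0$ and $s'I$, so $\mathcal C$ is compact. We have just seen that
\[
\max_{(\omega,\omega')\in\mathcal P\times\mathcal Q}\ \min_{(X,X')\in\mathcal C}\
[\Tr(X\omega)+\Tr(X'\omega')]\le2r .
\]
The function in brackets is bilinear, so the minimax theorem provides $(X,X')\in\mathcal C$ with
\[
\max_{\omega\in\mathcal P}\Tr(X\omega)+\max_{\omega'\in\mathcal Q}\Tr(X'\omega')\le2r .
\]

\paragraph{2$^0$.} Approximate $(X,X')$ within $\epsilon$ in operator norm by a finite convex combination
of the generating pairs, and sample $T$ terms independently according to its weights. Let $d\le2^s$ be the
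dimension of the register. By the matrix Hoeffding inequality \cite{Tropp}, the average of $T$ independent
identically distributed Hermitian matrices between $0$ and $s'I$ fails to be $\preceq$ its mean plus
$\epsilon I$ with probability at most $d\exp\{-T\epsilon^2/(8s'^2)\}$. So for some $T=\poly(s,k)$, a power
of $2$, there are detectors $D^1,\dots,D^T$ and numbers $\theta_1,\dots,\theta_T$ with
\[
\frac1T\sum_iS_i/\theta_i\preceq X+2\epsilon I,\qquad\frac1T\sum_i\theta_iS_i^-\preceq X'+2\epsilon I .
\]

\paragraph{3$^0$.} Let $M=1/\epsilon=50k$. The final detector draws $i$ uniformly, runs $D^i$ to get a score
$z$, and outputs $\hat z=\lceil Mz/\theta_i\rceil$, read from a table. Its size and range are
$\poly(s,k)$. We have $\hat z/M\le z/\theta_i+\epsilon$ and $M/\hat z\le\theta_i/z$. Hence the numbers
\[
a=\max_{\omega\in\mathcal P}\bE_\omega\{\hat z/M\},\qquad
b=\max_{\omega'\in\mathcal Q}\bE_{\omega'}\{M/\hat z\}
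\]
satisfy $\sqrt{ab}\le(a+b)/2\le r+5\epsilon/2=1-1/(20k)$.

Let $w=\prod_{t=1}^K(\hat z_t/M)$, where $\hat z_t$ is the score of the $t$-th observation. Conditioning
successively on the past, we get $\bE\{w\}\le a^K$ if the observations obey $\mathcal P$, and
$\bE\{w^{-1}\}\le b^K$ if they obey $\mathcal Q$. Decide $\mathcal P$ if $w<(a/b)^{K/2}$, and $\mathcal Q$
otherwise. By Markov's inequality both errors are at most $(ab)^{K/2}\le\exp\{-K/(20k)\}$. \qed
\end{document}
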